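\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{algorithm,algpseudocode}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}

\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\epsilon}
\newcommand{\Mbar}{\overline{M}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\title{A Short Proof of Optimal Eigenvalue Approximation via Sketching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Swartworth and Woodruff (STOC 2023) proved that a Gaussian sketch $GAG^T$ with
$k=O(1/\eps^2)$ rows determines every eigenvalue of a symmetric, possibly
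indefinite, matrix $A$ up to $\eps\|A\|_F$. We give a short proof of their
theorem, for the same algorithm. If Gram--Schmidt is applied to the sketched
eigenvectors of $A$ in order of decreasing eigenvalue magnitude, then in the
resulting basis the sketch is close to an explicit diagonal matrix in operator
norm. One application of Weyl's inequality then handles the whole spectrum. The
only random matrix estimate we import is the norm of a square Gaussian matrix.
The argument bounds the expected maximum error by $20\|A\|_F/\sqrt{k}$ for every
$k$.
\end{abstract}

\section{Introduction}

A basic question in numerical linear algebra is how far a large symmetric matrix
$A\in\R^{d\times d}$ can be compressed before its eigenvalues are lost. We
consider the bilinear sketch $S=GAG^T$, where $G\in\R^{k\times d}$ has
independent $\mathcal{N}(0,1/k)$ entries, and ask for all eigenvalues of $A$,
with their signs, up to additive error $\eps\norm{A}_F$.

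Andoni and Nguyen \cite{AN13} analyzed this sketch with error measured in the
trace norm. They obtained Frobenius norm error from a two-sided sketch that does
not retain signs. Needell, Swartworth and Woodruff \cite{NSW22} recovered the
signs from a much larger sketch, and their lower bound shows that
$k=\Omega(1/\eps^2)$ is necessary. Swartworth and Woodruff \cite{SW23} matched
this bound. Their main theorem says that $k=O(1/\eps^2)$ suffices, provided that
$\frac1k\Tr(S)$ is subtracted from each eigenvalue of $S$.

\subsection{Our Contributions}

\paragraph{A Short Proof of the Sketching Upper Bound.}
We reprove Theorem~1 of \cite{SW23} in full, with an explicit constant and with
the error bounded in expectation. The algorithm and the theorem are theirs, and
our contribution is the proof. Rather than estimating eigenvalues one at a time,
we exhibit a single matrix $\widehat A$ whose spectrum is exactly the output of
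the algorithm, and show that
\[
\E\,\|\widehat A-A\|\le \frac{20}{\sqrt k}\norm{A}_F .
\]
Here and below, $\norm{\cdot}$ is the operator norm. The matrix-vector query
lower bound of \cite{SW23} is a separate result, which we do not revisit.

\begin{table}[ht]
\caption{What the two proofs use.}
\label{tab:comparison}
\centering
\small
\begin{tabular}{l p{5.9cm} p{4.3cm}}
\toprule
 & \cite{SW23} & This paper\\
\midrule
Decomposition of $A$ & By eigenvalue size and by sign & None\\[2pt]
Eigenvalue comparison & Separate upper and lower bounds for each index, then a
union bound & Weyl's inequality, once\\[2pt]
Imported estimates & Stable rank matrix product bound, subspace embeddings,
Hanson--Wright & Norm of a square Gaussian matrix\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Comparison with existing work.}
Table~\ref{tab:comparison} summarizes the differences. The proof in \cite{SW23}
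has three parts. Upper bounds on the large eigenvalues come from deflation and
three applications of the approximate matrix product theorem of \cite{CNW16}.
Lower bounds come from constructing, for each index, a test subspace that avoids
the large eigenvalues of the opposite sign. The small eigenvalues are handled by
Hanson--Wright and a net.

The later analyses that we know of concern sampling and follow a similar plan.
In \cite{SW25} the large eigenvalues are controlled under a deterministic
subspace embedding condition at every scale. The upper bound tracks pairs of
level sets, and the lower bound again constructs test subspaces. The upper bound
of Menand, Waingarten and Woodruff \cite{MWW26} also uses a subspace embedding
condition, passes to the positive part of $A$, and deflates for each index. None
of these steps is needed here.

One idea from \cite{SW23,SW25} remains essential: there are few large
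eigenvalues, so their eigenspaces are sketched with small distortion. In our
proof this takes the form of a summation by parts (Lemma~\ref{lem:triangle}).

\subsection{Additional Work on Gaussian Matrices}

Our tools are classical. The law of the triangular factor of a Gaussian matrix
(Lemma~\ref{lem:bartlett}) is due to Bartlett \cite{Bar33}. The chi-square
variables on its diagonal are known to govern the eigenvalues of a Wishart matrix
in the limit of widely separated population eigenvalues \cite{TS05}. The first
step of Lemma~\ref{lem:fluctuation} is standard Gaussian decoupling; see
\cite{LV12}, and \cite{Sol14} for its use on matrices of the form $GAG^T$. A first
moment version of Lemma~\ref{lem:triangle}, with an unspecified constant, could
also be deduced from Lata{\l}a's theorem \cite{Lat05}. We prove all three lemmas
directly. To our knowledge they have not previously been combined to analyze this
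sketch.

\section{Sketching Algorithm and Proof Outline}

\begin{algorithm}[hbt!]
\caption{The trace-corrected sketch of \cite{SW23}}\label{alg:main}
\begin{algorithmic}
\Require Symmetric $A\in\R^{d\times d}$ and an integer $k\ge1$. Put $h=\min(k,d)$.
\State Draw $G\in\R^{k\times d}$ with independent $\mathcal{N}(0,1/k)$ entries and
form $S=GAG^T$.
\State Take the $h$ eigenvalues of $S$ of largest magnitude and subtract
$\frac1k\Tr(S)$ from each.
\State Append $d-h$ zeros, and \Return the list sorted as
$\mu_1\ge\dots\ge\mu_d$.
\end{algorithmic}
\end{algorithm}

In the case of interest, $k\le d$, every eigenvalue of $S$ is used. When $k>d$,
the matrix $S$ has $k-d$ eigenvalues that vanish because of its rank, and these
are the ones discarded.

\begin{thm}\label{thm:main}
Let $A\in\R^{d\times d}$ be a nonzero symmetric matrix with eigenvalues
$\lambda_1\ge\dots\ge\lambda_d$ of arbitrary signs. For every $k\ge1$, the output
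of Algorithm~\ref{alg:main} satisfies
\[
\E\max_{1\le i\le d}\abs{\mu_i-\lambda_i}\le\frac{20}{\sqrt k}\norm{A}_F .
\]
In particular, if $k\ge2500/\eps^2$, then with probability at least $3/5$ we have
$\abs{\mu_i-\lambda_i}<\eps\norm{A}_F$ for all $i$.
\end{thm}

For $A=0$ the output is exact.

\subsection{Proof Outline}

Take $A$ diagonal, with $\norm{A}_F=1$ and with entries in order of decreasing
magnitude. Gram--Schmidt gives $G=Q(D+N)$, where $Q$ has orthonormal columns, $D$
is diagonal, and $N$ is a strictly upper triangular Gaussian matrix. So it is
enough to study $(D+N)A(D+N)^T$.

The gain from this change of basis is that $\norm{NA}$ is only $O(1/\sqrt k)$,
whereas $\norm{GA}$ can be of order $1$. The reason is that the $m$ largest
entries of $A$ meet only an $m\times m$ corner of $N$. By decoupling, we may then
replace $(D+N)A(D+N)^T$ with its average over $N$, at a cost of $O(1/\sqrt k)$.
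This average is a diagonal matrix. Up to $O(1/\sqrt k)$, its entries are those of
$A$ shifted by $\frac1k\Tr(A)$, and the algorithm removes this shift.

\section{Proof of Theorem~\ref{thm:main}}

We use two textbook facts. The first is Weyl's inequality
\cite[Corollary~III.2.6]{Bha97}.

\begin{fact}\label{fact:weyl}
If $X$ and $Y$ are symmetric matrices of the same size, with eigenvalues listed in
decreasing order, then $\abs{\lambda_i(X)-\lambda_i(Y)}\le\norm{X-Y}$ for all $i$.
\end{fact}

\begin{fact}\label{fact:gauss}
If $\Gamma\in\R^{m\times m}$ has independent $\mathcal{N}(0,1/k)$ entries, then
$\E\norm{\Gamma}^2\le5m/k$. The same bound holds after any fixed set of entries is
replaced by zeros.
\end{fact}

Indeed, $\E\norm{\Gamma}\le2\sqrt{m/k}$ by \cite[Theorem~5.32]{Ver12}. Since the
norm is a $1$-Lipschitz function of the entries, its variance is at most $1/k$ by
the Gaussian Poincar\'e inequality \cite[Theorem~3.20]{BLM13}. The second
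statement follows from Jensen's inequality, because zeroing some entries is the
same as averaging over them.

The law of $G$ is invariant under orthogonal maps, and the theorem is invariant
under scaling. We therefore assume from now on that
\[
A=\diag(a_1,\dots,a_d),\qquad \abs{a_1}\ge\dots\ge\abs{a_d},\qquad
\sum_{i=1}^d a_i^2=1 .
\]
In particular $\abs{a_i}\le1/\sqrt i$.

\subsection{Triangularizing the sketch}

Let $g_1,\dots,g_d$ be the columns of $G$. The first $h$ of them are almost surely
linearly independent. Apply Gram--Schmidt to them to obtain
$Q=[q_1,\dots,q_h]\in\R^{k\times h}$. Since $h=d$ or $h=k$, the span of the $q_i$
contains every column of $G$. Hence $G=QR$, where $R=Q^TG\in\R^{h\times d}$
vanishes below the diagonal and has positive diagonal entries. Thus
\begin{equation}\label{eq:M}
S=QMQ^T,\qquad\text{where } M=RAR^T\in\R^{h\times h}.
\end{equation}
Write $R=D+N$, where $D$ keeps the entries $R_{ii}$ and $N$ keeps the entries
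$R_{ij}$ with $i<j$.

\begin{lem}[Bartlett]\label{lem:bartlett}
The entries of $R$ are independent, with $R_{ij}\sim\mathcal{N}(0,1/k)$ for $i<j$
and $kR_{ii}^2\sim\chi^2_{k-i+1}$.
\end{lem}

\begin{proof}
Condition on $g_1,\dots,g_{j-1}$. This fixes the first $j-1$ columns of $R$ and
the vectors $q_i$ with $i<j$. The entries $R_{ij}$ with $i<j$ are the coordinates
of $g_j$ along these orthonormal vectors. If $j\le h$, then $R_{jj}$ is the length
of the projection of $g_j$ onto their orthogonal complement, which has dimension
$k-j+1$. By rotational invariance of $g_j$, these entries are independent and have
the stated laws, whatever the values of $g_1,\dots,g_{j-1}$.
\end{proof}

The next lemma is the reason for ordering the $a_i$ by magnitude.

\begin{lem}\label{lem:triangle}
$\E\norm{NA}^2\le5/k$.
\end{lem}

\begin{proof}
Let $P_m$ be the projection of $\R^d$ onto the first $m$ coordinates, and put
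$w_m=a_m^2-a_{m+1}^2\ge0$, where $a_{d+1}=0$. Then $A^2=\sum_{m=1}^d w_mP_m$, and
taking traces gives $\sum_m mw_m=1$. As $N$ is upper triangular, the nonzero
entries of $NP_m$ lie in the first $m$ rows and columns. So
Fact~\ref{fact:gauss} gives
\[
\E\norm{NA}^2=\E\,\Big\|\sum_m w_m\,NP_mN^T\Big\|
\le\sum_m w_m\,\E\norm{NP_m}^2\le\frac5k\sum_m mw_m=\frac5k . \qedhere
\]
\end{proof}

\subsection{Controlling the fluctuations}

Let $\Mbar=\E[M\mid D]$ be the average of $M$ over $N$.

\begin{lem}\label{lem:fluctuation}
$\E\,\|M-\Mbar\|\le10\sqrt{2/k}$.
\end{lem}

\begin{proof}
Let $N'$ be a copy of $N$ that is independent of $G$, and set
\[
B=D+\tfrac1{\sqrt2}N,\qquad R_\pm=B\pm\tfrac1{\sqrt2}N' .
\]
The Gaussian matrices $(N+N')/\sqrt2$ and $(N-N')/\sqrt2$ are independent copies
of $N$, and are independent of $D$. So, conditionally on $D$, the matrices $R_+$
and $R_-$ are independent copies of $R$. By Jensen's inequality,
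\[
\E\,\|M-\Mbar\|\le\E\norm{R_+AR_+^T-R_-AR_-^T}
=\sqrt2\,\E\norm{BAN'^T+N'AB^T}\le2\sqrt2\,\E\norm{BAN'^T}.
\]
Now $B$ is a convex combination of $D+N$ and $D-N$. Each of these has the law of
$R$ and is independent of $N'$. Since $G=QR$ and $Q$ has orthonormal columns,
\[
\E\norm{BAN'^T}\le\E\norm{RAN'^T}=\E\norm{GAN'^T}.
\]
Condition on $N'$, and choose $U\in\R^{d\times h}$ with orthonormal columns whose
span contains the $h$ columns of $AN'^T$. Then
$\norm{GAN'^T}=\norm{GUU^TAN'^T}\le\norm{GU}\norm{N'A}$. The matrix $GU$ is
$k\times h$ with independent $\mathcal{N}(0,1/k)$ entries, and $h\le k$, so its
expected norm is at most $\sqrt5$ by Fact~\ref{fact:gauss}. Averaging over $N'$
and using Lemma~\ref{lem:triangle}, we get
$\E\norm{GAN'^T}\le\sqrt5\cdot\sqrt{5/k}=5/\sqrt k$, which proves the lemma.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
We first compute $\Mbar$. The entries of $N$ are independent, centered, and
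independent of $D$. Hence $\Mbar=DAD^T+\E[NAN^T]$ is diagonal, with
\[
\Mbar_{ii}=a_iR_{ii}^2+\frac1k\sum_{j>i}a_j .
\]
By Lemma~\ref{lem:bartlett} we can write $R_{ii}^2=1-\frac{i-1}{k}+\xi_i$, where
$\E\xi_i^2=2(k-i+1)/k^2\le2/k$. Therefore
\[
\Mbar_{ii}-\frac1k\Tr(A)-a_i
=a_i\xi_i-\frac{i-1}{k}\,a_i-\frac1k\sum_{j\le i}a_j .
\]
Each of the last two terms has magnitude at most $\sqrt i/k\le1/\sqrt k$, by
$\abs{a_i}\le1/\sqrt i$ and by Cauchy--Schwarz respectively. For the first term,
$\E\max_i\abs{a_i\xi_i}\le(\sum_ia_i^2\,\E\xi_i^2)^{1/2}\le\sqrt{2/k}$. Thus
\begin{equation}\label{eq:diag}
\E\max_{i\le h}\Big|\Mbar_{ii}-\frac1k\Tr(A)-a_i\Big|\le\frac{2+\sqrt2}{\sqrt k}.
\end{equation}
Also $\Tr(S)=\sum_ja_j\norm{g_j}^2$ has mean $\Tr(A)$ and variance $2/k$, so
\begin{equation}\label{eq:trace}
\E\abs{\Tr(S)-\Tr(A)}\le\sqrt{2/k}.
\end{equation}

By \eqref{eq:M}, the spectrum of $S$ is that of $M$ together with $k-h$ zeros. So
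$\mu_1\ge\dots\ge\mu_d$ are exactly the eigenvalues of the $d\times d$ matrix
\[
\widehat A=\begin{pmatrix}M-\frac1k\Tr(S)\,I_h&0\\0&0\end{pmatrix}.
\]
By Fact~\ref{fact:weyl} and the triangle inequality,
\begin{align*}
\max_i\abs{\mu_i-\lambda_i}\le\|\widehat A-A\|
\le{}&\|M-\Mbar\|+\max_{i\le h}\Big|\Mbar_{ii}-\frac1k\Tr(A)-a_i\Big|\\
&+\frac1k\abs{\Tr(S)-\Tr(A)}+\max_{i>h}\abs{a_i}.
\end{align*}
The last term is present only when $h=k<d$, and then it is at most $1/\sqrt k$.
Taking expectations and applying Lemma~\ref{lem:fluctuation}, \eqref{eq:diag} and
\eqref{eq:trace} gives
\[
\E\max_i\abs{\mu_i-\lambda_i}\le\E\,\|\widehat A-A\|
\le\frac{10\sqrt2+(2+\sqrt2)+\sqrt2+1}{\sqrt k}<\frac{20}{\sqrt k}.
\]
Finally, if $k\ge2500/\eps^2$, then Markov's inequality gives
$\Pr(\max_i\abs{\mu_i-\lambda_i}\ge\eps)\le20/(\eps\sqrt k)\le2/5$.
\end{proof}

\end{document}
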